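\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\VV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A converse to the Fluctuation Dissipation Theorem]{Markovian response, entropy and a converse to the Fluctuation Dissipation Theorem}
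\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J25, 82C05; Secondary 47D07, 60J27, 60J60}

\begin{abstract}
Dembo and Deuschel proved that the linear response of a Markov process to a Markovian perturbation which tilts its invariant measure obeys the Fluctuation Dissipation Theorem (FDT). We determine which operators occur as such responses. The FDT is not sufficient. It belongs to a family of inequalities, which say that a convex entropy that the given process does not dissipate cannot be created to first order. For a general Markov process, these inequalities are necessary and sufficient for an operator to be realized as a response in $L_p$, uniformly on any given precompact set of test functions. For the supremum norm one adds a maximum principle, and there is a parallel criterion for reversible perturbations. We make the criterion explicit for jump processes on countable sets and for elliptic diffusions on compact manifolds. For the latter, the responses are exactly the operators of L\'evy--Khintchine type of order four that satisfy the FDT. We also remove the sector condition from the known formula for the response of the generalized Langevin dynamics.
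\end{abstract}

\maketitle

\section{Introduction and outline}

When a system in thermal equilibrium is weakly forced, its mean reaction can be read off from the correlations of the unforced system. This is the Fluctuation Dissipation Theorem (FDT), see \cite{Ku}. It concerns an average over the equilibrium state. The reaction of a system started elsewhere depends on how the force enters the dynamics, and it is natural to ask how much freedom this leaves.

Dembo and Deuschel \cite{DD} gave the question a precise form. Take a Markov semi-group $P_t$ with generator $L$ and invariant measure $\mu$, and perturb it into a Markov semi-group with invariant measure $e^{\de f}\mu$. The first order effect at time $t$ on an observable $g$, of a perturbation acting at time $s$, is the response function $P_sAP_{t-s}g$, for some operator $A$. Their main result, \cite[Theorem 2.10]{DD}, states that $A$ is positively homogeneous in $f$, that $A1=0$, and that $(A+fL)g$ has $\mu$-mean zero. The last identity is the FDT. For reversible perturbations $A+fL$ must also be symmetric \cite[Proposition 2.14]{DD}. These conditions are necessary. A converse is proved in \cite[Proposition 5.1]{DD} for jump processes on countable sets, when the rates of $A+fL$ are bounded below by a multiple of those of $L$.

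There is by now a large literature on the response to a given perturbation. We mention the path space formulas of \cite{BMW}, the framework of \cite{HM}, the treatment in \cite{CJ} of inhomogeneous diffusions with unbounded coefficients, that of jump processes on general state spaces in \cite{FS}, and the martingale identities of \cite{VVBS}. In \cite{SS} the freedom to add a $\mu$-preserving operator to a forcing is used for numerical purposes. We address the inverse problem, in which $A$ is given and a Markovian perturbation has to be found. For this problem we know of no general result beyond those of \cite{DD}.

Theorem \ref{main} solves it for every process in the setting of \cite{DD}. For a convex function $\Phi$ and a vector $g$ of observables, the entropy $\int\Phi(P_tg)\,d\mu$ is non-increasing. If its initial rate of decrease under $L$ is zero, then $A+fL$ must not increase it. Linear $\Phi$ gives back the FDT. We show that this condition, extended to non-smooth $\Phi$ and to sequences of observables, is necessary and sufficient for realizing $A$ as a response in $L_p(\mu)$, uniformly on any prescribed precompact set of test functions. The theorem also covers the supremum norm and reversible perturbations. For test spaces such as $C^\infty(M)$, Corollary \ref{scale} turns it into a characterization of the response functions exactly as defined in \cite{DD}. Two natural simplifications of the theorem are false. The entropy condition cannot be replaced by the FDT and a pointwise maximum principle (Example \ref{ex-local}), and a single perturbation need not serve all test functions (Example \ref{ex-compact}).

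The perturbations are constructed in Section \ref{sec-constr}. It always suffices to change the clock of the given process and to add jumps at a bounded rate. In that section we also show, in Proposition \ref{langevin}, that the sector condition of \cite[Theorem 4.2]{DD} is superfluous.

We then turn to specific processes. For jump processes on countable sets, Theorem \ref{jump} replaces the lower bound of \cite{DD} by a sign condition in $L_p$, and identifies the possibly smaller set of responses in the supremum norm. For elliptic diffusions on compact manifolds, Theorem \ref{diff} lists all responses. Subject to the FDT, they consist of an arbitrary differential operator of order three without constant term, a positive term of order four, and a jump term whose kernel need only integrate the fourth power of the distance. So the response of a diffusion may have order four, but never more.

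Several of our tools are classical. Cyclic monotonicity and the potential \eqref{pot} are due to Rockafellar \cite{Ro}; see \cite{GG} for the duality with measure preserving maps. Testing a generator against convex functions of several observables goes back to Echeverr\'{\i}a \cite{Ec}. Cycle decompositions of Markov chains with a given equilibrium are used in \cite[Section 5]{DD} and in \cite{GGJ}. Our formula for diffusions is a fourth order relative of Courr\`ege's theorem \cite{Co}, and its pointwise part is derived as for the conditionally positive distributions of \cite[Chapter II]{GV}.

\section{General theory: the FDT and its converse}\label{sec-gen}

We keep the setting of \cite[Section 2]{DD}. Thus $X$ is a right continuous strong Markov process on a Polish space $S$. Its semi-group $P_t$ preserves $C_b(S)$ and has an invariant probability measure $\mu$. The space $\CC=\{u\in C_b(S):\|P_tu-u\|_\infty\to0\text{ as }t\downarrow 0\}$ is an algebra, dense in $L_2(\nu)$ for every probability measure $\nu$, and $L$ is the generator of $P_t$ on $\CC$. The test functions form a uniformly dense subalgebra $\GG\subseteq\DD(L)$ of $\CC$. It contains $1$, and is stable under $L$ and under composition with smooth functions. We let $\VV$ be the linear span of $\{P_tg:g\in\GG,\,t\ge0\}$, and as in \cite{DD} the product of an element of $\GG$ and an element of $\VV$ is in $\DD(L)$.

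Write $\av{u}_\nu=\int u\,d\nu$ and $\av u=\av u_\mu$. Fix $f\in\GG$ and conjugate exponents $p,q\in[1,\infty]$. The space $(\BB,\|\cdot\|)$ is $L_p(\mu)$ if $p<\infty$, and $\CC$ with the supremum norm if $p=\infty$. A Markov operator is a positive linear operator that fixes $1$. If it preserves $\mu^{\de f}:=e^{\de f}\mu$, then it contracts every Lebesgue space of that measure, so its norm on $\BB$ is at most $e^{2\de\|f\|_\infty}$.

\begin{definition}\label{def-resp}
A \emph{perturbation} in direction $f$ is a family $(P^\de_t)$, $\de>0$, of strongly continuous Markov semi-groups on $\BB$ such that $P_t^\de$ preserves $\mu^{\de f}$. It is \emph{symmetric} if $P^\de_t$ is $\mu^{\de f}$-symmetric. Let $A:\VV\to\BB$ be linear, with $s\mapsto AP_sg$ continuous for each $g$, and set
\[
\eta_\de(g,T)=\sup_{0<t\le T}\frac1t\Big\|\de^{-1}(P^\de_t-P_t)g-\int_0^tP_sAP_{t-s}g\,ds\Big\|.
\]
We call $A$ a \emph{response operator} if, for some perturbation, $\eta_\de(g,T)$ is finite and tends to $0$ as $\de\downarrow0$, for all $g\in\VV$ and $T<\infty$. A perturbation \emph{has response $A$ uniformly on} $K\subseteq\VV$ if $\sup_{g\in K}\eta_\de(g,T)\to0$ for all $T<\infty$.
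\end{definition}

\begin{remark}
This is \cite[Definition 2.7]{DD} for one direction $f$. Nothing is lost by fixing $f$. Indeed, on choosing one $f$ in each ray, we see that a family $(A_f)_{f\in\GG}$ comes from a family of semi-groups $(P^f_t)_{f\in\GG}$ with $P^0_t=P_t$ if and only if $A_{rf}=rA_f$ for $r>0$ and each $A_f$ is a response operator. In \cite{DD} the perturbed generators are also required to map $\GG$ to itself. We never use this, and the perturbations we construct have this property.
\end{remark}

Throughout, $B:=A+fL$. By \cite[Lemma 2.2]{DD}, the FDT is the identity
\begin{equation}\label{fdt}
\av{Bg}=0\qquad\text{for all }g\in\VV .
\end{equation}
A \emph{test topology} is a metrizable locally convex topology on $\VV$ for which the identity, $L$ and $A$ are continuous into $\BB$, and $(t,g)\mapsto P_tg\in\VV$ is jointly continuous. One always exists: take the norms $\|g\|_\infty+\|Lg\|_\infty+\sup_{t\le n}\|AP_tg\|$, $n\ge1$. Precompact means totally bounded. The operators $P_t$, $t\le T$, are equicontinuous and have compact orbits. Hence, if $K$ is precompact, so is
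\[
K_T:=\{P_tg:\ g\in K,\ t\le T\}.
\]

\begin{definition}
A \emph{pair} $(g,h)$ consists of a sequence $g_i\to0$ in $\VV$ and a sequence $h_i\in L_q(\mu)$ with $\sum_i\|h_i\|_q<\infty$. It is \emph{finite} if only finitely many $g_i$ are non-zero. A dot denotes summation over $i$, and we set
\[
F(x,y)=h(x)\cdot(g(y)-g(x))\in L_1(\mu\otimes\mu).
\]
The pair is \emph{cyclically monotone} if for every $m\ge2$, with $x_{m+1}=x_1$,
\begin{equation}\label{cyc}
\sum_{j=1}^mF(x_j,x_{j+1})\le0\qquad\mu^{\otimes m}\text{-a.e.}
\end{equation}
It is \emph{monotone} if \eqref{cyc} holds for $m=2$.
\end{definition}

For instance, a finite pair is cyclically monotone if $h(x)$ is a subgradient at $g(x)$ of a convex function $\Phi$. For smooth $\Phi$, the derivative of $\av{\Phi(P_tg)}$ at $t=0$ is then $\av{h\cdot Lg}$. Our entropy condition reads as follows.

\begin{itemize}
\item[(H)] If $(g,h)$ is cyclically monotone and $\av{h\cdot Lg}=0$, then $\av{h\cdot Bg}\le0$.
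\end{itemize}

For $p=\infty$ a pointwise condition is needed too. Identify the algebra $\CC$ with $C(\wh S)$, where $\wh S$ is its spectrum. This is a compact space in which $S$ is dense, and $\wh S=S$ if $S$ is compact. Regard $\mu$ as a Radon measure on $\wh S$, with support $\Sigma$. This does not change $L_1(\mu)$, which is the completion of $\CC$ in either case. We call $x\in\wh S$ a \emph{peak} of $u\in\CC$ if $x$ maximizes $u$ over $\wh S$, or if $x\in\Sigma$ and $x$ maximizes $u$ over $\Sigma$.

\begin{itemize}
\item[(M)] If $g_i\to0$ in $\VV$, $a\in\ell_1$, $x$ is a peak of $a\cdot g$ and $a\cdot Lg(x)=0$, then $a\cdot Bg(x)\le0$.
\end{itemize}

\begin{theorem}[The FDT and its converse]\label{main}
For any test topology, the following are equivalent.
\begin{itemize}
\item[(a)] Condition {\rm(H)} holds, and so does {\rm(M)} in case $p=\infty$.
\item[(b)] For every precompact $K\subseteq\VV$, some perturbation has response $A$ uniformly on $K$.
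\item[(c)] The same holds with the perturbation given by Markov processes whose generators on $\CC$ have domain $\DD(L)$ and are of the form
\begin{equation}\label{gen}
L^\de=e^{-\de f}\big[(1-\de r_\de)L+\de Q_\de\big].
\end{equation}
Here $0\le\de r_\de\le1/2$, and $Q_\de$ is a bounded jump generator that preserves $\mu$ and maps $\GG$ to itself.
\end{itemize}
Moreover, every response operator satisfies {\rm(H)} for all finite pairs. If $P_t$ is $\mu$-symmetric, all these statements hold for symmetric perturbations, with ``cyclically monotone'' replaced by ``monotone'' in {\rm(H)}.
\end{theorem}

We refer to the last assertion as the symmetric case.

\begin{remark}\label{contains}
The conditions of \cite{DD} come from the simplest pairs. A single $g$ with $h=\pm1$ gives the FDT \eqref{fdt}. Taking $g=1$ with arbitrary $h$ gives $A1=0$. In the symmetric case the monotone pairs $g=(g_1,g_2)$, $h=\pm(g_2,-g_1)$ give the symmetry of $B$.
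\end{remark}

The implication from (a) to (c) is proved in Section \ref{sec-constr}, and (c) clearly implies (b). The rest relies on the following lemma.

\begin{lemma}\label{htheorem}
Let $R$ be a Markov operator on $\BB$ that preserves $\nu=\mu^{\de f}$, $\de\ge0$. Then $\av{h\cdot(R-I)g}_\nu\le0$ for every cyclically monotone pair, and for every monotone pair if $R$ is $\nu$-symmetric. If $p=\infty$ and $x$ is a peak of $u$, then $Ru(x)\le u(x)$.
\end{lemma}

\begin{proof}
Take a finite partition $(E_a)$ of $S$ into sets of positive measure, and let $\Pi$ be the corresponding conditional expectation under $\nu$. Let $\bar F(a,b)$ be the $\nu\otimes\nu$-average of $F$ over $E_a\times E_b$. By \eqref{cyc}, the sum of $\bar F$ along any cycle is non-positive. For loops, use $m=2$ with a repeated index. The non-negative matrix $J(a,b)=\av{1_{E_a}R1_{E_b}}_\nu$ has $a$-th row sum and $a$-th column sum both equal to $\nu(E_a)$. It is therefore a non-negative combination of cycles. If $R$ is symmetric, cycles of length at most two suffice. Hence
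\[
\av{h\cdot\Pi R\Pi g}_\nu-\av{h\cdot g}_\nu=\sum_{a,b}J(a,b)\bar F(a,b)\le0 .
\]
Along a refining sequence of partitions that generates the Borel sets up to null sets, $\Pi R\Pi g_i\to Rg_i$ boundedly in measure. The $i$-th term on the left is at most $C\|h_i\|_q\|g_i\|$ in absolute value, so we may pass to the limit.

For the last claim put $v=(u-u(x))_+$, so that $Ru(x)-u(x)\le Rv(x)$. Either $v=0$, or $x\in\Sigma$ and $\av{Rv}_\nu=\av v_\nu=0$. In both cases $Rv(x)=0$.
\end{proof}

Take $R=P_t$, divide by $t$ and let $t\downarrow0$, using $\|(P_t-I)g_i\|\le t\|Lg_i\|$. For pairs as in the lemma, and for peaks $x$ of $a\cdot g$, we get
\begin{equation}\label{diss}
\av{h\cdot Lg}\le0,\qquad a\cdot Lg(x)\le0 .
\end{equation}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
Given $g_i\to0$, apply (b) to $K=\{g_i\}$ and put $\eps_\de=\sup_i\eta_\de(g_i,1)$. For $t\le1$,
\begin{equation}\label{expand}
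\frac{(P^\de_t-I)g_i}{t}=\frac{(P_t-I)g_i}{t}+\frac\de t\int_0^tP_sAP_{t-s}g_i\,ds+e_i,\qquad\|e_i\|\le\de\eps_\de .
\end{equation}
The first two terms on the right are bounded uniformly in $i$ and $t$, and their sum tends to $Lg_i+\de Ag_i$ as $t\downarrow0$. If $(g,h)$ is cyclically monotone (monotone, in the symmetric case), Lemma \ref{htheorem} therefore gives
\[
\av{e^{\de f}h\cdot(Lg+\de Ag)}\le\de\eps_\de\,e^{\de\|f\|_\infty}\sum_i\|h_i\|_q .
\]
When $\av{h\cdot Lg}=0$, we divide by $\de$ and let $\de\downarrow0$ to get $\av{h\cdot(fL+A)g}\le0$. This is (H). In the situation of (M), the same lemma and \eqref{expand} give $a\cdot Bg(x)=a\cdot Ag(x)\le\eps_\de\sum_i|a_i|$, and (M) follows. For a finite pair $K$ is finite, so the argument applies to any response operator.
\end{proof}

\begin{corollary}\label{scale}
{\rm(i)} Under condition {\rm(a)} of Theorem \ref{main}, one perturbation serves any countable family of precompact sets. If these sets span $\VV$, then $A$ is a response operator.

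{\rm(ii)} Suppose $\VV$ is a Fr\'echet space for norms $|\cdot|_1\le|\cdot|_2\le\cdots$. Suppose that for each norm $|\cdot|_k$ the identity and $L$ are bounded into $\BB$, the map $(t,g)\mapsto P_tg$ is jointly continuous, and the unit ball of $|\cdot|_{k+1}$ is precompact. Then $A$ is a response operator if and only if, for some $k$, it is $|\cdot|_k$-bounded and satisfies {\rm(a)} for this norm.

Both parts hold also in the symmetric case.
\end{corollary}

\begin{proof}
(i) Multiply the $n$-th set by a positive constant so small that it falls in the $n$-th member of a decreasing base of neighborhoods of $0$. The union of the rescaled sets is precompact. Apply (c) to it, and note that $\eta_\de(\cdot,T)$ is a seminorm, finite by Lemma \ref{duhamel} below.

(ii) Sufficiency follows from (i), applied to the unit ball of $|\cdot|_{k+1}$. Conversely, let $A$ be a response operator. The continuous operators $E_{j,t}=(j/t)(P^{1/j}_t-P_t)$ from $\VV$ to $\BB$, for integers $j\ge1$ and $0<t\le1$, are pointwise bounded. By the Banach--Steinhaus theorem, $\|E_{j,t}g\|\le C|g|_k$ for some $C$ and $k$. As $E_{j,1/j}g\to Ag$, also $\|Ag\|\le C|g|_k$, and hence $\eta_{1/j}(g,1)\le C'|g|_k$. Thus $\sup_i\eta_{1/j}(g_i,1)\to0$ as $j\to\infty$, whenever $|g_i|_k\to0$. This is all that the preceding proof used.
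\end{proof}

Part (ii) applies to every diffusion generator in H\"ormander form on a compact manifold $M$, degenerate or not, with $\VV=C^\infty(M)$ and the norms of $C^k(M)$, $k\ge2$. Indeed, the derivatives of the stochastic flow have moments of all orders \cite{Kun}, so $P_t$ is bounded on $C^k(M)$, locally uniformly in $t$. Continuity in $t$ then follows from $P_tg-g=\int_0^tP_sLg\,ds$.

The next example shows that (H) does not follow from the FDT and (M), even for a reversible ergodic process with smooth rates.

\begin{example}\label{ex-local}
Let $\mu$ be Lebesgue measure on $S=\R/\mathbb Z$, and $\VV=\GG=C^\infty(S)$ with the norm of $C^k$, $k\ge1$. Take smooth probability densities $u_1,u_2,u_3$ which are positive exactly on $(0,0.4)$, $(0.3,0.7)$ and $(0.6,1)$, respectively. Set
\[
Lg=\sum_{j=1}^3u_j(\av{u_jg}-g),\qquad Bg=(u_1-u_3)\,g'(0).
\]
Clearly \eqref{fdt} holds. Suppose $g\in C^1$ is maximal at $x$, with $Lg(x)=0$ and $u_1(x)\ne u_3(x)$. Then $g$ is constant on one side of $0$, so $g'(0)=0$. Hence (M) holds.

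Now take a smooth $g$ with $g'(0)=1$ which is non-negative on $[0,\frac12]$, non-positive on $[\frac12,1]$ and zero on $[0.3,0.7]$. Then $h=1_{(0,1/2)}$ is a subgradient of $z\mapsto z_+$ at $g$. On each set $\{u_j>0\}$ one of $g$ and $h$ is constant, so $\av{hLg}=0$. But $\av{hBg}=1$. Thus $A=B-fL$ is not a response operator, for any $p$.
\end{example}

Nor can precompactness be dropped from Theorem \ref{main}, for any $p$.

\begin{example}\label{ex-compact}
Let $\mu$ charge every point of $S=\mathbb N$, let $Lg=\av g-g$, and give $\VV=\GG=\ell_\infty$ the supremum norm. Fix a Banach limit $\operatorname{Lim}$ and a bounded $v\neq0$ of mean zero, and put $Bg=(\operatorname{Lim}g-\av g)v$. Only constants $u$ have $Lu=0$ at a peak, so (M) holds. If a cyclically monotone pair has $\av{h\cdot Lg}=0$, the sums in \eqref{cyc} have mean zero and so vanish. Then $F(x,y)-F(x',y)$ does not depend on $y$, so $h\cdot Bg$ is a multiple of $v$, and (H) holds.

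If $A=B-fL$ were a response operator, $g\mapsto Ag(x)$ would be the pointwise limit of the functionals $g\mapsto E_{j,1/j}g(x)$. These are in $\ell_1$, because each row of $P_t^\de$ is dominated by a multiple of the invariant measure. When $v(x)\ne0$ this contradicts the weak sequential completeness of $\ell_1$.
\end{example}

For later use we recall Rockafellar's construction. Suppose \eqref{cyc} holds for all $m$ and all points of a set $S_0$. Fix $x_0\in S_0$ and put
\begin{equation}\label{pot}
\phi(y)=\sup\{F(x_0,x_1)+\dots+F(x_m,y):\ m\ge0,\ x_1,\dots,x_m\in S_0\}.
\end{equation}
Closing a chain at $x_0$, and extending it by one step, show that for $x,y\in S_0$,
\begin{equation}\label{slack}
F(x_0,y)\le\phi(y)\le-F(y,x_0),\qquad D(x,y):=\phi(y)-\phi(x)-F(x,y)\ge0 .
\end{equation}

\section{Markov perturbations with a prescribed response}\label{sec-constr}

We first pass from generators to semi-groups.

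\begin{lemma}\label{duhamel}
Consider a perturbation whose generators $L^\de$ are defined on $\VV$, with $s\mapsto L^\de P_sg$ continuous for each $g\in\VV$. Then $\eta_\de(g,T)$ is finite. Let $K$ be precompact, and suppose that for all $T<\infty$ and $u\in\VV$, as $\de\downarrow0$,
\[
\sup_{s\le T}\|(L^\de-L)P_su\|\to0,\qquad\zeta_\de:=\sup_{g\in K_T}\|\de^{-1}(L^\de-L)g-Ag\|\to0 .
\]
Then the perturbation has response $A$ uniformly on $K$.
\end{lemma}

\begin{proof}
Differentiating $P^\de_{t-s}P_sg$ in $s$ gives, for $g\in\VV$,
\[
(P^\de_t-P_t)g=\int_0^tP^\de_{t-s}(L^\de-L)P_sg\,ds .
\]
So $\eta_\de(g,T)$ is finite, and $\sup_{t\le T}\|(P^\de_t-P_t)u\|\to0$ for $u\in\VV$. Since $\VV$ is dense and the semi-groups are uniformly bounded for $\de\le1$, this convergence holds uniformly for $u$ in any precompact subset of $\BB$, such as $AK_T$. For $g\in K$ the same identity yields
\[
\eta_\de(g,T)\le e^{2\de\|f\|_\infty}\zeta_\de+\sup_{t\le T,\ u\in AK_T}\|(P^\de_t-P_t)u\|,
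\]
which completes the proof.
\end{proof}

\medskip\noindent{\bf Added jumps.}
Let $\GG_+$ be the set of non-negative test functions. Let $\JJ$ be the convex cone of operators
\[
Qg=\sum_{j=1}^mu_j(\av g_{\nu_j}-g),
\]
with $u_j\in\GG_+$ and $\nu_j$ probability measures on $S$, such that $\av{Qg}=0$ for all $g\in\CC$. In the symmetric case we also require $Q$ to be $\mu$-symmetric. Such a $Q$ maps $\GG$ to itself. It is bounded on $\BB$, since $\sum_j\av{u_j}\nu_j=(\sum_ju_j)\mu$ shows that $\nu_j$ has a bounded density unless $u_j=0$ almost everywhere.

\begin{proposition}\label{approx}
Assume condition {\rm(a)} of Theorem \ref{main}. For every precompact $K\subseteq\VV$ and $\eps>0$ there are $Q\in\JJ$ and $r\ge0$ such that $\|(Q-rL-B)g\|\le\eps$ for all $g\in K$.
\end{proposition}

\begin{proof}[Proof that {\rm(a)} implies {\rm(c)} in Theorem \ref{main}]
Let $Q_n$ and $r_n$ be given by Proposition \ref{approx} for the set $K_n$ and $\eps=1/n$, and put $Q_0=0$, $r_0=0$. Choose $n=n(\de)$ tending to infinity as $\de\downarrow0$, so slowly that $\de(r_n+\|Q_n\|)\le\min(\sqrt\de,1/2)$. Define $L^\de$ by \eqref{gen} with these $r_n$ and $Q_n$.

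By \cite[Proposition 3.1]{DD}, the operator $(1-\de r_n)e^{-\de f}L$, with domain $\DD(L)$, generates a time change of $X$. To this process add, for each $j$, jumps at the bounded rate $\de e^{-\de f}u_j$ to a point of law $\nu_j$ (see \cite[Section 4.10]{EK}). The result is a Markov process whose semi-group is strongly continuous on $\CC$, with generator $L^\de$ and domain $\DD(L)$. On this domain $\av{L^\de g}_{\mu^{\de f}}=0$, so $\mu^{\de f}$ is invariant and the semi-group extends to $\BB$. In the symmetric case $L^\de$ is $\mu^{\de f}$-symmetric, hence so is its semi-group. Finally, $\|(L^\de-L)g\|\le C\sqrt\de\,(\|g\|+\|Lg\|)$ for $\de\le1$, and
\[
\frac{L^\de-L}{\de}-A=\Big(\frac{e^{-\de f}-1}{\de}+f\Big)L+(e^{-\de f}-1)B+e^{-\de f}(Q_n-r_nL-B).
\]
The right side tends to zero uniformly on each $K_T$, so Lemma \ref{duhamel} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
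A precompact subset of a metrizable locally convex space lies in the closed absolutely convex hull of a sequence $g_i\to0$ (Grothendieck's compactness principle, see \cite[\S21.10]{Ko}). So it suffices to show that $(Bg_i)_i$ is in the closure in $c_0(\BB)$ of the convex cone $\{((Q-rL)g_i)_i:Q\in\JJ,\,r\ge0\}$. Suppose it is not. By the Hahn--Banach theorem there are $\ell_i\in\BB^*$ with $\sum_i\|\ell_i\|<\infty$ such that, writing $\ell(Cg)=\sum_i\ell_i(Cg_i)$,
\begin{equation}\label{sep}
\ell(Qg)\le0\ \text{ for all }Q\in\JJ,\qquad\ell(Lg)\ge0,\qquad\ell(Bg)>0 .
\end{equation}

\smallskip\noindent\emph{The case $p<\infty$.}
Here $\ell_i$ is integration against some $h_i\in L_q(\mu)$, and $(g,h)$ is a pair. Let $u_1,\dots,u_m\in\GG_+$ have mean one, with $u_{m+1}=u_1$. The operator
\begin{equation}\label{cycle}
Qv=\sum_{j=1}^mu_j(\av{u_{j+1}v}-v)
\end{equation}
preserves $\mu$, and is symmetric if $m=2$. So it is in $\JJ$, provided we take $m=2$ in the symmetric case. Thus
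\begin{equation}\label{test}
\int\prod_{j=1}^mu_j(x_j)\sum_{j=1}^mF(x_j,x_{j+1})\,d\mu^{\otimes m}=\av{h\cdot Qg}\le0 .
\end{equation}
Since $\GG$ is dense and stable under smooth functions, every indicator is an almost everywhere limit of $[0,1]$-valued elements of $\GG$. So the cyclic sum has a non-positive integral over every product set, and \eqref{cyc} follows. By \eqref{diss} and \eqref{sep} we have $\av{h\cdot Lg}=0$. Now (H) contradicts $\ell(Bg)>0$.

\smallskip\noindent\emph{The case $p=\infty$.}
The $\ell_i$ are now Radon measures on $\wh S$. Write $\ell_i=h_i\mu+a_i\sigma$, where $\sigma$ is the sum of the variations of the singular parts of the $\ell_i$. Then $(g,h)$ is a pair, $\sigma$ is a finite Radon measure singular to $\mu$, and we may take $\sum_i|a_i(x)|\le1$. By regularity, Urysohn's lemma and the density of $\GG$, there are $\chi_n\in\GG$ with $0\le\chi_n\le1$, $\av{\chi_n}\to0$ and $\av{1-\chi_n}_\sigma\to0$.

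Let $Q^{n}$ be the operator \eqref{cycle} with each $u_j$ replaced by $u_j(1-\chi_n)/\av{u_j(1-\chi_n)}$. For large $n$ we have $|Q^{n}g_i|\le C(1-\chi_n)$ for all $i$, and $Q^{n}g_i\to Qg_i$ in $\mu$-measure. So $\ell(Q^{n}g)\le0$ gives \eqref{test} in the limit, and \eqref{cyc} holds as before.

We claim that $\sigma$-a.e.\ $x$ is a peak of the function $a(x)\cdot g$. For $u,v\in\GG_+$ with $\av v=1$, the jump generator with the symmetric kernel $[(u\chi_n)(x)v(y)+v(x)(u\chi_n)(y)]\mu(dy)$ is in $\JJ$. Inserting it in \eqref{sep} and letting $n\to\infty$ gives
\[
\int u(x)\,a(x)\cdot(\av{vg}-g(x))\,\sigma(dx)\le0 .
\]
As $u$ is arbitrary, $a(x)\cdot\av{vg}\le a(x)\cdot g(x)$ for $\sigma$-a.e.\ $x$. The vectors $\av{vg}$ lie in the separable space $c_0$, so the null set can be chosen independently of $v$. The map $g:\wh S\to c_0$ is continuous, and on concentrating $v$ near $y\in\Sigma$ we get $a(x)\cdot g(y)\le a(x)\cdot g(x)$. This proves the claim on $\Sigma$.

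Next let $y\in S$, and let $u\in\GG_+$ vanish on $\Sigma$. The operator $v\mapsto u\,(v(y)-v)$ is in $\JJ$, so $\int u(x)\,a(x)\cdot(g(y)-g(x))\,\sigma(dx)\le0$. By smooth truncation, such $u$ are uniformly dense among the non-negative elements of $\CC$ that vanish on $\Sigma$. Hence $a(x)\cdot g(y)\le a(x)\cdot g(x)$ for $\sigma$-a.e.\ $x\notin\Sigma$. The separability of $c_0$ and the density of $S$ in $\wh S$ complete the proof of the claim.

By \eqref{diss}, $\av{h\cdot Lg}\le0$ and $a\cdot Lg\le0$ $\sigma$-almost everywhere. Since $\ell(Lg)\ge0$, equality holds in both. Conditions (H) and (M) now give $\ell(Bg)=\av{h\cdot Bg}+\av{a\cdot Bg}_\sigma\le0$, contradicting \eqref{sep}.
\end{proof}

\medskip\noindent{\bf Langevin dynamics without a sector condition.}
Let $p=2$ and $\Gamma(u,g)=L(ug)-uLg-gLu$, and let $\wt L$ be the symmetric part of $L$ in $L_2(\mu)$. In \cite[Theorem 4.2 and Proposition 6.1]{DD} the generators of the generalized Langevin perturbation act on $\VV$ by
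\begin{equation}\label{lang}
L^\de g=e^{-\de f}Lg+(1-e^{-\de f})\wt Lg+\tfrac12e^{-\de f}\Gamma(e^{\de f},g).
\end{equation}
Its response is computed there under the sector condition $\|(\wt L-L)g\|^2\le-C\av{gLg}$. This condition can be deleted from both results.

\begin{proposition}\label{langevin}
Suppose $s\mapsto\wt LP_sg$ is continuous in $L_2(\mu)$ for each $g\in\VV$. Then any perturbation whose generators satisfy \eqref{lang} on $\VV$ has the response operator $A=\frac12\Gamma(f,\cdot)+f\wt L-fL$.
\end{proposition}

The continuity is clear for diffusions on a compact manifold. In \cite[Theorem 4.2]{DD} it follows from the closed graph theorem, as the domain of the closed operator $\wt L$ is assumed there to contain that of $L$.

\begin{proof}
We use the bounds on $\Gamma$ from \cite[Section 4]{DD}. For $u\in\GG$ and $g\in\VV$, the function $\Gamma(u,g)$ is the uniform limit of $t^{-1}\mathbb E_x[(u(X_t)-u(x))(g(X_t)-g(x))]$. By Cauchy--Schwarz and the invariance of $\mu$,
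\[
\|\Gamma(u,g)\|^2\le2\|\Gamma(u,u)\|_\infty\|g\|\,\|Lg\| .
\]
Further, $\psi_\de=\de^{-1}(e^{\de f}-1)-f$ is a function of $f$ with Lipschitz constant $O(\de)$ on the range of $f$, so $\Gamma(\psi_\de,\psi_\de)\le C\de^2\Gamma(f,f)$. Now
\[
\de^{-1}(L^\de-L)g=\de^{-1}(1-e^{-\de f})(\wt L-L)g+\tfrac12e^{-\de f}\Gamma(f+\psi_\de,g).
\]
With $N(g)=\|g\|+\|Lg\|+\|\wt Lg\|$, it follows that $\|Ag\|\le CN(g)$ and $\|\de^{-1}(L^\de-L)g-Ag\|\le C\de N(g)$ for $\de$ in a bounded interval. Orbits are continuous for $N$, so Lemma \ref{duhamel} applies to each singleton.
\end{proof}

\section{Jump processes with countably many states}\label{sec-jump}

Let $S$ be countable and discrete, $\mu(x)>0$ for all $x$, and $\VV=\GG=\ell_\infty(S)$. By a \emph{kernel} we mean real numbers $k(x,y)$, $x\ne y$, with $\sup_x\sum_y|k(x,y)|<\infty$. It defines the operator $g\mapsto\sum_yk(\cdot,y)(g(y)-g(\cdot))$. The kernel is \emph{balanced} if
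\[
\mu(y)\sum_zk(y,z)=\sum_x\mu(x)k(x,y)\qquad\text{for all }y,
\]
which is \eqref{fdt} for this operator. We assume that $L$ has a kernel $c\ge0$. By \cite[Proposition 5.1]{DD}, $A$ is a response operator if $B$ has a balanced kernel $b$ with $b\ge-rc$ for some finite $r$. Here are the exact conditions.

\begin{theorem}\label{jump}
{\rm(i)} Let $p<\infty$ and let $B$ have a kernel $b$. Then $A$ is a response operator if and only if $b$ is balanced and $b(x,y)\ge0$ whenever $c(x,y)=0$.

{\rm(ii)} Let $p=\infty$. Then $A$ is a response operator if and only if $B$ is a limit in operator norm of operators $B_n$ with balanced kernels $b_n\ge-r_nc$, where $0\le r_n<\infty$.
\end{theorem}

\begin{proof}
(i) For necessity use \eqref{fdt}, and apply (H) to $g=-1_{\{y\}}$, $h=1_{\{x\}}$, for which $F\le0$.

For sufficiency we first choose a test topology. Put $\kappa=c+|b|$. For finite sets $S_j\uparrow S$ let $w_j=\int_0^\infty e^{-t}P_t1_{S\setminus S_j}\,dt$. By bounded convergence, the sets can be chosen so that $\|w_j\|+\|\sum_y\kappa(\cdot,y)w_j(y)\|\le2^{-j}$. Then
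\[
w=1+\sum_jw_j\qquad\text{and}\qquad W(x)=\sum_y\kappa(x,y)(w(x)+w(y))
\]
are in $L_p(\mu)$, and $P_tw\le e^tw$. So $|g|=\sup_x|g(x)|/w(x)$ defines a test topology. The jump rates are bounded, so $w_j$ is bounded below off $S_j$ by a positive constant independent of $j$. Thus $w$ tends to infinity, and the unit ball of $\ell_\infty$ is precompact. By Corollary \ref{scale}(i) it remains to check (H).

Let $(g,h)$ be cyclically monotone with $\av{h\cdot Lg}=0$. By H\"older's inequality,
\[
\sum_{x,y}\mu(x)\kappa(x,y)|F(x,y)|\le\|W\|\sum_i\|h_i\|_q|g_i|<\infty .
\]
Define $\phi$ and $D$ by \eqref{pot} and \eqref{slack} with $S_0=S$, and let $\phi_N$ be $\phi$ truncated at $\pm N$. Suppose $k\in\{c,b\}$ is non-negative wherever $D>0$. By balance,
\[
\sum_{x,y}\mu(x)k(x,y)(\phi_N(y)-\phi_N(x))=0 .
\]
The increment of $\phi_N$ lies between $0$ and $F+D$, so each summand is at least $-\mu(x)\kappa(x,y)|F(x,y)|$. Fatou's lemma gives
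\[
\sum_{x,y}\mu(x)k(x,y)F(x,y)\le-\sum_{x,y}\mu(x)k(x,y)D(x,y)\le0 .
\]
For $k=c$ the left side is $\av{h\cdot Lg}=0$. Hence $c=0$, and so $b\ge0$, wherever $D>0$. We may therefore take $k=b$, which gives $\av{h\cdot Bg}\le0$.

(ii) Sufficiency follows from the construction of Section \ref{sec-constr}, with the bounded jump generators $Q_n=B_n+r_nL$. Conversely, let $A$ be a response operator, and put
\[
B_\de=\de^{-1}\big[\de^{-2}e^{\de f}(P^\de_{\de^2}-I)-L\big].
\]
This operator has a balanced kernel bounded below by $-c/\de$. As $L$ is bounded, Definition \ref{def-resp} with $t=\de^2$ shows that $\|B_\de g-Bg\|_\infty\to0$ for each $g\in\ell_\infty$. Given $\de_n,\de_n'\to0$ and $x_n\in S$, the $x_n$-th row of the matrix $B_{\de_n}-B_{\de_n'}$ thus tends to zero weakly in $\ell_1$. By Schur's theorem it does so in norm. Hence $B_\de$ is Cauchy in operator norm, with limit $B$.
\end{proof}

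\begin{example}
The two conditions differ. On $S=\{0,1,\dots\}$ with $\mu(x)=2^{-x-1}$, the kernels
\[
c(x,y)=1_{y=x+1}+(1+2^{-x})1_{y=0}+4^{-y}1_{x=0},\qquad b(x,y)=-1_{y=0}-2^{-y}1_{x=0}
\]
are balanced, and $b$ vanishes wherever $c$ does. So $A$ is a response operator for every finite $p$. Let $b'\ge-rc$ be balanced, with its operator within $\eps$ of $B$ in norm. At a point $y\ge2$, the left side of the balance equation for $b'$ is at most $(\eps-1)\mu(y)$, and the right side is at least $-(2\eps+r2^{-y})\mu(y)$. Letting $y\to\infty$ gives $\eps\ge1/3$. So $A$ is not a response operator for $p=\infty$.
\end{example}

\section{Elliptic diffusions on a compact manifold}\label{sec-diff}

Let $S=M$ be a smooth, compact, connected $d$-dimensional manifold without boundary. Let $L=\sum_{j=1}^nZ_j\circ Z_j+Z_0$ for smooth vector fields such that $Z_1,\dots,Z_n$ span every tangent space. Then $\mu$ has a smooth positive density, and we take $\VV=\GG=C^\infty(M)$.

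For each $x$ fix a chart $z$ centered at $x$, and a smooth function $\chi_x$ supported in this chart and equal to $1$ near $x$. Fix also a smooth $\rho_x$, positive off $x$ and equal to $|z|^4$ near $x$. With derivatives taken in the chart, set
\[
T_xg=g(x)+\chi_x\sum_{1\le|\alpha|\le3}\partial^\alpha g(x)\frac{z^\alpha}{\alpha!}.
\]

\begin{theorem}\label{diff}
For a linear map $A:C^\infty(M)\to C(M)$ the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is a response operator for $p=\infty$.
\item[(b)] $A$ is a response operator for $p=1$.
\item[(c)] The FDT \eqref{fdt} holds, and $Ag(x)\le0$ whenever $g$ has a global maximum at $x$ and $Lg(x)=0$.
\item[(d)] The FDT \eqref{fdt} holds, and for each $x\in M$,
\begin{equation}\label{LK}
Ag(x)=\sum_{1\le|\alpha|\le3}a_\alpha(x)\partial^\alpha g(x)+\int_{\mathbb S^{d-1}}\partial_v^4g(x)\,\sigma_x(dv)+\int_{M\setminus\{x\}}(g-T_xg)\,dN_x .
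\end{equation}
Here the $a_\alpha(x)$ are real numbers, $\sigma_x$ is a finite non-negative measure, and $N_x$ is a non-negative measure with $\int\rho_x\,dN_x<\infty$.
\end{itemize}
If $L$ is $\mu$-symmetric, the same holds for symmetric perturbations, with \eqref{fdt} replaced by the $\mu$-symmetry of $B$.
\end{theorem}

\begin{remark}
For $L=\partial^2$ on the circle, all the operators $A=\pm\partial^m-fL$, $m\ge1$, satisfy $A1=0$ and the FDT. The response operators among them are those with $m\le3$, together with $\partial^4-fL$. On any $M$, if the responses in the directions $f$ and $-f$ are opposite, then $\sigma_x$ and $N_x$ vanish, as one sees by applying (c) in both directions to $g=-\rho_x$. So a response that is linear in $f$ is a differential operator of order at most three.
\end{remark}

\begin{proof}
For $w\in\R^n$ let $\theta_w$ be the time one flow of $\sum_{j\ge1}w_jZ_j$. On a neighborhood of $0$ independent of $x$, the map $w\mapsto\theta_wx$ is a submersion. Clearly (a) implies (b).

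\smallskip\noindent\emph{{\rm(b)} implies {\rm(c)}.}
By Corollary \ref{scale}(ii), $A$ is bounded from some $C^k$ norm to $L_1(\mu)$ and satisfies (H) for that norm. By the closed graph theorem it is continuous from $C^\infty(M)$ to $C(M)$. Remark \ref{contains} gives \eqref{fdt}, or the symmetry of $B$, and $A1=0$.

Let $u\le0$ be smooth with $u(x_0)=Lu(x_0)=0$. By ellipticity its first two derivatives vanish at $x_0$. For $x$ near $x_0$ choose $w(x)$ smoothly with $w(x_0)=0$ and $\theta_{w(x)}x_0=x$, and put $u_x=u\circ\theta_{w(x)}^{-1}$. Then $u_x\le0$ and $u_x(x)=Lu_x(x)=0$. Take a smooth $\chi\ge0$ supported near $x_0$. Expand the smooth function $\chi(x)u_x(y)$ in eigenfunctions of a Laplacian in $y$. The coefficients decay rapidly, so after rescaling the terms the expansion reads $h(x)\cdot g(y)$ for a pair $(g,h)$. This pair has $F(x,y)=\chi(x)u_x(y)\le0$ and $\av{h\cdot Lg}=0$. By (H), $\int\chi(x)Bu_x(x)\,\mu(dx)\le0$. Since $Bu_x(x)$ is continuous in $x$ and $\chi$ is arbitrary, $Au(x_0)=Bu(x_0)\le0$.

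\smallskip\noindent\emph{{\rm(c)} implies {\rm(d)}.}
Taking $g=\pm1$ gives $A1=0$. Let $I_x$ be the space of smooth functions whose derivatives of order at most three vanish at $x$. By (c), $Au(x)\ge0$ for non-negative $u\in I_x$. Compactify $M\setminus\{x\}$ by adding the sphere of directions at $x$. For $u\in I_x$ the ratio $u/\rho_x$ extends continuously to this space, with value $\partial^4_vu(x)/24$ in direction $v$. So $u/\rho_x\mapsto Au(x)$ is a positive functional on a space of continuous functions that contains $1$. By the Hahn--Banach and Riesz theorems it is given by a finite non-negative measure. Its parts on and off the sphere, divided by $24$ and by $\rho_x$, define $\sigma_x$ and $N_x$. Now apply $A$ to $g=T_xg+(g-T_xg)$, where $g-T_xg\in I_x$, to get \eqref{LK}.

\smallskip\noindent\emph{{\rm(d)} implies {\rm(a)}.}
By \eqref{LK}, each functional $g\mapsto Ag(x)$ is continuous for the $C^4$ norm. By the closed graph theorem, $A$ extends to a bounded operator from $C^k(M)$ to $C(M)$ for some $k\ge4$, and \eqref{LK} remains valid on $C^k(M)$. By Corollary \ref{scale}(ii) it suffices to verify (M) and (H) for this norm.

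Suppose $u\in C^k(M)$ is maximal at $x$ and $Lu(x)=0$. Then its derivatives of orders one to three vanish at $x$, and $\partial^4_vu(x)\le0$. So \eqref{LK} gives
\begin{equation}\label{mp}
Bu(x)=Au(x)\le0,
\end{equation}
which proves (M). For (H), fix a cyclically monotone pair (a monotone pair, in the symmetric case) with $\av{h\cdot Lg}=0$. We would like to apply \eqref{mp} to $-D(x,\cdot)$, but this function need not be smooth. We regularize it in three steps.

\smallskip\noindent\emph{Step 1.} For every diffeomorphism $\theta$,
\begin{equation}\label{transport}
\av{(h\circ\theta)\cdot L(g\circ\theta)}=0 .
\end{equation}
Indeed, define $L'$ by $\av{vL'u}=\av{(v\circ\theta)L(u\circ\theta)}$. This is an elliptic second order operator with smooth coefficients, $L'1=0$ and $\av{L'u}=0$, and it is symmetric if $L$ is. For large $r$ the same is true of $rL-L'$. Both operators therefore generate diffusions that preserve $\mu$, and \eqref{diss} applies to both. Thus $0\ge\av{h\cdot L'g}\ge r\av{h\cdot Lg}=0$.

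\smallskip\noindent\emph{Step 2.} In the symmetric case put $D(x,y)=-\frac12(F(x,y)+F(y,x))$. Otherwise, consider the map $x\mapsto(x,F(x,\cdot))$, defined almost everywhere, into the separable space $M\times C(M)$. Let $S_0$ be the preimage of the support of its law. Then $\mu(S_0)=1$, and by continuity \eqref{cyc} holds at all points of $S_0$. Define $\phi$ and $D$ by \eqref{pot} and \eqref{slack}. The function $\phi$ is lower semi-continuous, and integrable by \eqref{slack}. In both cases $D\ge0$ almost everywhere.

Let $\omega_\eps$ be a smooth probability density on $\{|w|<\eps\}$, with $\eps$ small. Put
\[
F_\eps(x,y)=\int\omega_\eps(w)F(\theta_wx,\theta_wy)\,dw,
\]
and define $D_\eps$ and $\phi_\eps$ likewise. For $u\in L_1(\mu)$ and $v\in C^k(M)$, the function $\int\omega_\eps(w)u(\theta_wx)v(\theta_wy)\,dw$ is in $C^k(M\times M)$, with norm at most $C_\eps\|u\|_1\|v\|_{C^k}$. To see this, use a partition of unity, and locally take $\theta_wx$ in place of $d$ of the integration variables. Then $x$ and $y$ no longer appear in the argument of $u$. Summing over the terms of $F$, we find that $F_\eps$, $\phi_\eps$ and $D_\eps$ are of class $C^k$. Moreover $D_\eps\ge0$ and $D_\eps(x,x)=0$.

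\smallskip\noindent\emph{Step 3.} For $C\in\{L,B\}$ define a continuous functional on $C^k(M\times M)$ by
\[
\tau_C(G)=\int C[G(x,\cdot)](x)\,\mu(dx).
\]
Since $C1=0$, Fubini's theorem gives
\begin{equation}\label{tau}
\tau_C(F_\eps)=\int\omega_\eps(w)\av{(h\circ\theta_w)\cdot C(g\circ\theta_w)}\,dw .
\end{equation}
Also $\tau_C(D_\eps)=-\tau_C(F_\eps)$. In the general case this holds because $\av{C\phi_\eps}=0$. In the symmetric case it holds because $\tau_C$ is unchanged when $x$ and $y$ are exchanged, as one checks on products $u(x)v(y)$, whose span is dense.

By \eqref{transport} and \eqref{tau}, $\tau_L(D_\eps)=0$. The function $D_\eps(x,\cdot)$ is minimal at $x$, so the continuous integrand $L[D_\eps(x,\cdot)](x)$ is non-negative, and therefore zero. By \eqref{mp}, $B[D_\eps(x,\cdot)](x)\ge0$ for all $x$. Hence $\tau_B(F_\eps)\le0$. As $w\to0$ we have $h_i\circ\theta_w\to h_i$ in $L_1(\mu)$ and $g_i\circ\theta_w\to g_i$ in $C^k(M)$, and composition with $\theta_w$ is uniformly bounded on both spaces. Letting $\eps\downarrow0$ in \eqref{tau} thus gives $\av{h\cdot Bg}\le0$, which is (H).
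\end{proof}

\begin{thebibliography}{VVBS}

\bibitem[BMW]{BMW} M. Baiesi, C. Maes and B. Wynants, \emph{Nonequilibrium linear response for Markov dynamics, I: jump processes and overdamped diffusions}, J. Stat. Phys. 137 (2009), 1094--1116.

\bibitem[CJ]{CJ} X. Chen and C. Jia, \emph{Mathematical foundation of nonequilibrium fluctuation-dissipation theorems for inhomogeneous diffusion processes with unbounded coefficients}, Stochastic Process. Appl. 130 (2020), 171--202.

\bibitem[Co]{Co} P. Courr\`ege, \emph{Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum}, S\'eminaire Brelot--Choquet--Deny 10 (1965--66), expos\'e 2.

\bibitem[DD]{DD} A. Dembo and J.-D. Deuschel, \emph{Markovian perturbation, response and fluctuation dissipation theorem}, Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010), 822--852; arXiv:0710.4394. Numbering follows the version of February 2010.

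\bibitem[Ec]{Ec} P. Echeverr\'{\i}a, \emph{A criterion for invariant measures of Markov processes}, Z. Wahrsch. Verw. Gebiete 61 (1982), 1--16.

\bibitem[EK]{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[FS]{FS} A. Faggionato and V. Silvestri, \emph{A martingale approach to time-dependent and time-periodic linear response in Markov jump processes}, arXiv:2201.02982.

\bibitem[GG]{GG} A. Galichon and N. Ghoussoub, \emph{Variational representations for $N$-cyclically monotone vector fields}, Pacific J. Math. 269 (2014), 323--340.

\bibitem[GV]{GV} I. M. Gel'fand and N. Ya. Vilenkin, \emph{Generalized Functions, Vol. 4}, Academic Press, 1964.

\bibitem[GGJ]{GGJ} A. N. Gorban, P. A. Gorban and G. Judge, \emph{Entropy: the Markov ordering approach}, Entropy 12 (2010), 1145--1193.

\bibitem[HM]{HM} M. Hairer and A. J. Majda, \emph{A simple framework to justify linear response theory}, Nonlinearity 23 (2010), 909--922.

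\bibitem[Ko]{Ko} G. K\"othe, \emph{Topological Vector Spaces I}, Springer, 1969.

\bibitem[Ku]{Ku} R. Kubo, \emph{The fluctuation-dissipation theorem}, Rep. Prog. Phys. 29 (1966), 255--284.

\bibitem[Kun]{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem[Ro]{Ro} R. T. Rockafellar, \emph{Characterization of the subdifferentials of convex functions}, Pacific J. Math. 17 (1966), 497--510.

\bibitem[SS]{SS} R. Spacek and G. Stoltz, \emph{Extending the regime of linear response with synthetic forcings}, arXiv:2303.03551.

\bibitem[VVBS]{VVBS} T. V. Vu, V. T. Vo, R. Bao and K. Saito, \emph{Exact finite-time fluctuation-response relations for Markov processes: a martingale framework}, arXiv:2611.26267.

\end{thebibliography}

\end{document}
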